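\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\hm}{\mathrm{H}}
\newcommand{\htop}{\mathrm{H}^{top}}
\DeclareMathOperator{\rr}{Re}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\af}{AF}
\DeclareMathOperator{\mah}{Mah}
\DeclareMathOperator{\colim}{colim}

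\title{\textsc{Real motivic periodicity and Mahowald invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\geq 1$, we construct finite motivic spectra over $\R$ with $w_n$-self-maps whose real realizations are $v_n$-self-maps of finite spectra of type $n$. We use them to settle the analogue, for the $\R$-motivic Mahowald invariant, of the Mahowald--Ravenel conjecture: at every height, this invariant turns $v_n$-periodicity into $w_n$-periodicity. We also find the sharp form of the Bredon--L\"offler bound for this invariant. Its value on a class in stem $s>0$ lies in stem at most $(5s+3)/2$, with equality for infinitely many $s$.
\end{abstract}

\section{Introduction}

The Mahowald invariant, or root invariant, attaches to a non-zero class $\alpha$ in the $2$-primary stable stems a coset $R(\alpha)$ in a higher stem. Bruner and Greenlees \cite{BG} gave it an equivariant description. One writes $\alpha$ as the fixed point map of a $C_2$-equivariant stable map $S^{s+q\sigma}\rightarrow S^0$, with $q$ as large as possible, and then forgets the action. Two old conjectures concern its size. Mahowald and Ravenel \cite{MR1,MR2} predict that $R$ converts $v_n$-periodic families into $v_{n+1}$-periodic ones; see \cite{Sh} for a recent discussion. The Bredon--L\"offler conjecture \cite{BG} predicts that the stem of $R(\alpha)$ is at most three times that of $\alpha$, when the latter is positive.

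Belmont and Isaksen \cite{BI} introduced an algebro-geometric version of this construction. One writes $\alpha$ as the real realization of a motivic class over $\R$ of the largest possible weight, and then extends scalars to $\C$. The result is a set $\mah(\alpha)$ of non-zero $\C$-motivic classes, called the $\R$-motivic Mahowald invariant of $\alpha$. They computed it in low stems, where it often recovers the classical invariant.

Motivic homotopy theory over $\C$ has more kinds of periodicity than topology does. Andrews \cite{An} found a non-nilpotent self-map $w_1^4$ of the cofiber of $\eta$. The higher operators $w_n$, of bidegree $(2^{n+2}-3,2^{n+1}-1)$, were studied by Gheorghe \cite{Gh}, and Krause \cite{Kr} realized their powers as self-maps of finite complexes over $\C$. Over $\R$, Quigley \cite{Q} lifted $w_1$-periodic families of Andrews, in his study of a different motivic Mahowald invariant. We refer to \cite{Mo} for a survey, and to \cite{BHLM} for the equivariant periodicity theorem. Beyond low stems and height one, we know of no result on the following question.

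\begin{ques}\label{mainques}
What do the Mahowald--Ravenel and Bredon--L\"offler conjectures become for the $\R$-motivic Mahowald invariant?
\end{ques}

Our answer rests on a periodicity theorem over $\R$. Its proof adapts the method of Hopkins and Smith \cite{HS}, and uses the copy of the classical dual Steenrod algebra inside the motivic one, as Dugger and Isaksen do in \cite{DI3}. The motivic Adams $E_2$-page has three gradings. The main point is to find a vanishing plane for it which bounds the length of the differentials on all powers of $w_n$ at once.\\

\textbf{Main results.} We work at the prime $2$. Let $\rr:\SH(\R)\rightarrow\SH$ be the real realization functor. A $w_n$-complex is a finite $2$-power torsion motivic spectrum $Z$ over $\R$ together with a self-map $w$ satisfying three conditions: the bidegree of $w$ is a positive multiple of that of $w_n$, the homotopy groups of $Z$ have a vanishing line parallel to $w$, and $\rr(w)$ is a $v_n$-self-map (see Definition \ref{wcomplex}).

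\begin{thm}[Theorems \ref{selfmap} and \ref{thick}]
For every $n\geq1$, there is a $w_n$-complex whose real realization has type $n$. Every finite spectrum of type $n$ is a retract of the real realization of a $w_n$-complex.
\end{thm}

The Mahowald--Ravenel conjecture is naturally stated with coefficients in a finite complex. Here is its $\R$-motivic form.

\begin{thm}[Theorem \ref{redshift}]
Let $(Z,w)$ be a $w_n$-complex, let $v=\rr(w)$, and let $\alpha\in\pi_*(\rr Z)$ be $v$-periodic. For all sufficiently large $i$ and all $l\geq0$, we have:
$$w^l\cdot\mah_Z(v^i\alpha)\subseteq\mah_Z(v^{i+l}\alpha).$$
In particular, every element of $\mah_Z(v^i\alpha)$ is $w$-periodic.
\end{thm}

For the sphere, we locate the invariants of a periodic family up to a bounded error.

\begin{thm}[Theorem \ref{growth} and Lemma \ref{detect}]
Let $\alpha_i\in\pi_{s_i}(\sph)$ be a $v_n$-periodic family, and suppose that some member is non-zero in the $K(n)$-local sphere. Along an infinite arithmetic progression of indices starting at that member, $\alpha_i$ is non-zero, and the stem of $\mah(\alpha_i)$ is
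$$\frac{2^{n+2}-3}{2^{n+1}-2}\,s_i+O(1).$$
\end{thm}

The largest of these ratios is $5/2$, and it controls all classes.

\begin{thm}[Theorem \ref{fivehalves}]
If $\alpha$ is a non-zero $2$-primary class in stem $s>0$, then the stem of $\mah(\alpha)$ is at most $\min\{3s,(5s+3)/2\}$. The value $(5s+3)/2$ is attained for infinitely many $s$.
\end{thm}

The inequality is the easy half of the last theorem. It comes from a bound on the weight by the Adams filtration. That bound is implicit in the factorization of real realization through $\F$-synthetic spectra, due to Burklund--Hahn--Senger \cite{BHS} after $2$-completion and to Tanania \cite{T} integrally.

These results answer Question \ref{mainques}. We stress that they concern the $\R$-motivic invariant. We do not prove either conjecture for the classical invariant $R$, since an equivariant stable map need not come from a motivic one.\\

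\textbf{Outline.} Section 2 fixes notation. Section 3 compares the motivic and classical Adams spectral sequences by means of real realization. In Section 4, we build a finite motivic spectrum and prove the vanishing plane. Section 5 contains the periodicity theorem. We apply it to periodic families in Section 6, and to the five halves bound in Section 7.

\section{Notation}

\begin{tabular}{c|l}
$\SH(\R)$, $\un$ & motivic spectra over $\R$, motivic sphere spectrum\\
$\SH$, $\sph$ & spectra, sphere spectrum\\
$\un_2$, $\sph_2$ & their $2$-completions\\
$\rr$ & real realization\\
$Z_{\C}$ & base change of $Z$ to $\C$\\
$DZ$ & dual of $Z$\\
$\rho$ & the class in $\pi_{-1,-1}(\un)$ defined by $-1$\\
$\eta$, $\nu$ & motivic Hopf maps, in $\pi_{1,1}(\un)$ and $\pi_{3,2}(\un)$\\
$\hm$, $\htop$ & motivic and classical mod $2$ Eilenberg--MacLane spectra\\
$\M$, $\Gamma$ & $\pi_{**}(\hm)$ and $\pi_{**}(\hm\wedge\hm)$\\
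$\A$, $\A_*$ & classical Steenrod algebra and its dual\\
$K(n)$, $k(n)$ & Morava K-theory and its connective cover\\
$\af$ & classical Adams filtration
\end{tabular}\\

We write motivic homotopy groups as $\pi_{s+q,q}$, and call $s+q$ the stem, $q$ the weight and $s$ the coweight. Real realization sends $\Sigma^{s+q,q}\un$ to $\Sigma^s\sph$. A motivic spectrum is finite if it lies in the thick subcategory generated by the spheres $\Sigma^{p,q}\un$. Classical homology has coefficients in $\F$, and classical finite spectra of positive type are $2$-local.

For a $\Gamma$-comodule $L$, we denote by $\ext_\Gamma^{s,q,f}(L)$ the cohomology of its cobar complex in cohomological degree $f$ and internal bidegree $(s+q+f,q)$. The Adams differential $d_r$ changes $(s,q,f)$ by $(-1,0,r)$. For an $\A_*$-comodule $K$, we write $\ext^{f,t}_{\A_*}(K)$, where $t$ is the internal degree.

We fix $n\geq1$ and put $d\coloneqq2^{n+1}-2$, the degree of $v_n$. Then $w_n$ has coweight $d$ and weight $d+1$. We use two linear functions of the degree:
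$$\delta\coloneqq\frac{d+1}{d}\,s-q,\qquad\qquad\chi\coloneqq s+f-q.$$
The first measures the distance from the line spanned by $w_n$. The second is the Chow degree.

A $v_n$-self-map of a finite spectrum is a self-map which is an isomorphism in $K(n)$-homology and is nilpotent in $K(m)$-homology for $m\neq n$. We will use the following results of Hopkins and Smith \cite[Theorem 7 and Corollary 3.8]{HS}.

\begin{itemize}
\item[(HS1)] A finite spectrum of type $n$ generates the thick subcategory of all finite spectra of type at least $n$.
\item[(HS2)] If $X$ and $X'$ have $v_n$-self-maps $v$ and $v'$, there are positive powers $v^i$ and $(v')^j$, of the same degree, such that $g v^i=(v')^jg$ for every map $g:X\rightarrow X'$.
\end{itemize}

\section{Real realization and the Adams spectral sequence}

In this section, we collect what we need about real realization, and describe its effect on the Adams spectral sequence.

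The functor $\rr$ is symmetric monoidal and preserves colimits. By \cite[Theorem 35 and Proposition 36]{B}, it identifies $\SH$ with $\SH(\R)[\rho^{-1}]$. So, for $Z$ finite and $Z'$ arbitrary, it induces an isomorphism:
\begin{equation}\label{bachmann}
\colim_c\,[\Sigma^{-c,-c}Z,Z']\cong[\rr Z,\rr Z'],
\end{equation}
where the transition maps are given by $\rho$.

By \cite[Section 12]{V} and \cite[Theorem 5.6]{HKOs}, we have $\M=\F[\tau,\rho]$, with $\tau$ in bidegree $(0,-1)$, and
$$\Gamma=\frac{\M[\tau_i,\xi_{i+1}:i\geq0]}{(\tau_i^2+\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1})}.$$
Here $\tau_i$ has bidegree $(2^{i+1}-1,2^i-1)$ and $\xi_i$ has bidegree $(2^{i+1}-2,2^i-1)$. The right unit fixes $\rho$ and sends $\tau$ to $\tau+\rho\tau_0$. The coproduct is:
$$\Delta\xi_i=\sum_j\xi_{i-j}^{2^j}\otimes\xi_j,\qquad\Delta\tau_i=\tau_i\otimes1+\sum_j\xi_{i-j}^{2^j}\otimes\tau_j.$$
Thus, sending Milnor's generators to the classes $\xi_i$ defines a map of Hopf algebroids $(\F,\A_*)\rightarrow(\M,\Gamma)$, which takes degree $t$ to bidegree $(2t,t)$.

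\begin{dfn}
For an $\A_*$-comodule $K$, let $\Phi K\coloneqq\M\otimes K$ be the $\Gamma$-comodule obtained by base change along this map. The functor $\Phi$ is exact and symmetric monoidal, and it induces maps $\ext^{f,t}_{\A_*}(K)\rightarrow\ext_\Gamma^{t-f,t,f}(\Phi K)$.
\end{dfn}

\begin{lem}\label{compare}
Real realization induces a map of Hopf algebroids
$$\theta:(\M,\Gamma)\rightarrow(\F,\A_*)$$
with $\theta(\rho)=1$, $\theta(\tau)=0$ and $\theta(\xi_i)=\xi_i$. It also induces a natural map from the motivic Adams spectral sequence of $Z$ to the classical one of $\rr Z$. When $\hm\wedge Z$ is a sum of shifts of $\hm$, this is given on cobar complexes by $\theta$ and a map $\hm_{**}(Z)\rightarrow H_*(\rr Z)$. Moreover, there are isomorphisms of $\Gamma$-comodules:
$$\hm_{**}(\Sigma^\infty\PP^b/\PP^a)\cong\Phi H_*(\Sigma^\infty\R\mathrm{P}^b/\R\mathrm{P}^a).$$
\end{lem}
\begin{proof}
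By (\ref{bachmann}), we have $\pi_*(\rr\hm)=\F[\tau/\rho]$, with $\tau/\rho$ in degree $1$. Postnikov truncation gives a ring map $\rr\hm\rightarrow\htop$. It induces a map from the realization of the canonical motivic Adams tower of $Z$ to the canonical Adams tower of $\rr Z$. This defines $\theta$ and the map of spectral sequences. The values of $\theta$ on $\rho$ and $\tau$ are clear.

The first Chern class $y\in\hm^{2,1}(\PP^\infty)$ is sent to the generator of $H^1(\R\mathrm{P}^\infty)$, as one sees by restricting to $\PP^1$. In both settings, the classes $\xi_i$ are defined by the coaction formula $y\mapsto\sum_i\xi_i\otimes y^{2^i}$. Hence $\theta(\xi_i)=\xi_i$. The same formula determines the coaction on all powers of $y$, which proves the last claim.
\end{proof}

The map $\sph\rightarrow\rr(\un_2)$ is a mod $2$ equivalence. So any map from $\sph$ to a $2$-complete spectrum extends uniquely over $\rr(\un_2)$. In particular, we obtain realization maps $\pi_{s+q,q}(\un_2)\rightarrow\pi_s(\sph_2)$. The next statement is the bound mentioned in the introduction, and we include a direct proof.

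\begin{prop}\label{adamsbound}
If $\alpha\in\pi_s(\sph_2)$ is the realization of a class in $\pi_{s+q,q}(\un_2)$, then $\af(\alpha)\geq q-s$.
\end{prop}
\begin{proof}
We may suppose that $f\coloneqq q-s$ is positive. Let $\overline\hm$ be the fiber of $\un\rightarrow\hm$, let $C_f$ be the cofiber of $\overline\hm^{\wedge f}\rightarrow\un$, and let $C_f^{top}$ be its classical analogue. Then $C_f$ is an extension of the spectra $\hm\wedge\overline\hm^{\wedge j}$ for $0\leq j<f$.

The group $\pi_{s+q,q}(\hm\wedge\overline\hm^{\wedge j})$ is the term of the normalized cobar complex in degree $(s,q,j)$. Each of $\rho$, $\tau$, $[\tau_i]$ and $[\xi_i]$ has $\chi\geq0$, whereas this degree has $\chi=j-f<0$. Hence $\pi_{s+q,q}(C_f)=0$.

Both $C_f$ and $C_f^{top}$ are killed by a power of $2$. So $\un\rightarrow C_f$ extends over $\un_2$, and the two composites
$$\rr(\un_2)\rightarrow\rr(C_f)\rightarrow C_f^{top}\qquad\text{and}\qquad\rr(\un_2)\rightarrow\sph_2\rightarrow C_f^{top}$$
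agree. Therefore $\alpha$ vanishes in $\pi_s(C_f^{top})$, as claimed.
\end{proof}

\section{The vanishing plane}

We now construct the finite motivic spectrum that will carry our first self-map. It is a motivic version of a complex of J. Smith, whose properties we recall from \cite[Sections 6.2, 6.4 and Appendix C]{R}; see also \cite[Section 4]{HS}.

\begin{thm}[Smith]\label{smith}
For $n\geq2$, there are an integer $k$ and an idempotent $e\in\Z_{(2)}[\Sigma_k]$ such that the summand
$$V\coloneqq e\cdot(\Sigma^\infty\R\mathrm{P}^{2^{n+1}}/\R\mathrm{P}^1)_{(2)}^{\wedge k}$$
has the following properties:
\begin{enumerate}
\item $V$ has type $n$, and $K(n)_*(V)$ and $H_*(V)$ have the same rank;
\item the Margolis homology of $H^*(V)$ vanishes for every Milnor basis element $P^a_b$, with $a<b$, of degree less than $2^{n+1}-1$.
\end{enumerate}
\end{thm}

For $n=1$, we put $k=0$, $e=1$ and $V=\sph_{(2)}$. In all cases, let $K\coloneqq H_*(\sph/2\wedge V)$.

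By the theorem of Anderson and Davis \cite{AD}, a finite module with the Margolis property in (2) has a vanishing line of slope $1/d$. We apply this to $V$ if $n\geq2$, and to $\sph/2$ if $n=1$. Vanishing lines of a given slope are preserved by extensions. So there is a constant $c_0$ such that:
\begin{equation}\label{classicalline}
\ext^{f,t}_{\A_*}(K)=0\qquad\text{for}\quad f>\frac{t-f}{d}+c_0.
\end{equation}

\begin{dfn}
The classes $2$ and $\eta$ act nilpotently on the finite cell spectrum
$$\un/2\wedge\un/\eta\wedge(\Sigma^\infty\PP^{2^{n+1}}/\PP^1)^{\wedge k}.$$
In particular, $\Z_{(2)}[\Sigma_k]$ acts on it. We denote by $Z_n$ the summand cut out by $e$.
\end{dfn}

Thus $Z_1=\un/2\wedge\un/\eta$. Since $\un/\eta\simeq\Sigma^{-2,-1}\Sigma^\infty\PP^2$, we have $\rr Z_n\simeq\sph/2\wedge\sph/2\wedge V$. This spectrum has type $n$, and its $K(n)$-homology and mod $2$ homology have the same rank. By Lemma \ref{compare} and the K\"unneth formula, we also have:
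$$\hm_{**}(Z_n)\cong\hm_{**}(\un/2)\otimes_{\M}\Phi K.$$

\begin{prop}\label{plane}
Let $L$ be a $\Gamma$-comodule which is free of finite rank over $\M$. There is a constant $c\geq0$ such that $\ext_\Gamma^{s,q,f}(\hm_{**}(Z_n)\otimes_{\M}L)$ vanishes unless
$$\chi\geq-c\qquad\text{and}\qquad\delta\geq\frac{\chi}{d}-c.$$
\end{prop}
\begin{proof}
The cobar complex is finite-dimensional in each degree. Indeed, $s+f$ bounds the monomials in $\tau$, $\tau_i$ and $\xi_i$ that can occur, and the weight then fixes the power of $\rho$. So all the filtrations below are finite in each degree.

Filter first by powers of $\rho$, and then by powers of $\tau$, which is primitive modulo $\rho$. The associated graded complex is the tensor product of $\F[\rho,\tau]$ with a cobar complex over the connected Hopf algebra
$$\Gamma'\coloneqq\Gamma/(\rho,\tau)=\F[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots).$$
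The comodule $L/(\rho,\tau)$ is a finite extension of shifts of $\F$, and so it only affects the constant $c$. The reduction of $\hm_{**}(\un/2)$ is $\Lambda(\tau_0)$. We are left with $\ext_{\Gamma'}(\Lambda(\tau_0)\otimes K)$.

Consider the Cartan--Eilenberg spectral sequence of the extension
$$\A_*\rightarrow\Gamma'\rightarrow\Lambda(\tau_0,\tau_1,\dots).$$
The exterior algebra coacts trivially on $K$, so the $E_2$-page is
$$\ext_{\A_*}(\F[a_1,a_2,\dots]\otimes K),\qquad a_i=[\tau_i].$$
The class $a_0$ is absent because of the factor $\Lambda(\tau_0)$. Finally, we filter $\F[a_1,a_2,\dots]$ by internal degree, with trivial comodules as quotients.

It follows that, up to one of finitely many shifts, every degree in which our group is non-zero occurs in
$$\ext_{\A_*}(K)\otimes\F[\rho,\tau,a_1,a_2,\dots].$$
The factors have the following degrees, where the last entry uses (\ref{classicalline}):
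$$\begin{array}{c|c|c|c}
 & (s,q,f) & \chi & \delta\\ \hline
\rho & (0,-1,0) & 1 & 1\\
\tau & (1,-1,0) & 2 & 2+1/d\\
a_i\ (i\geq1) & (2^i-1,2^i-1,1) & 1 & (2^i-1)/d\\
\ext^{f,t}_{\A_*}(K) & (t-f,t,f) & 0 & (t-f)/d-f\geq-c_0
\end{array}$$
Each polynomial generator satisfies $\chi\geq0$ and $\delta\geq\chi/d$. Since $\chi$ and $\delta$ are additive, the statement follows.
\end{proof}

Let $E\coloneqq Z_n\wedge DZ_n$ be the endomorphism ring spectrum of $Z_n$. Proposition \ref{plane} applies to $\hm_{**}(E)\cong\hm_{**}(Z_n)\otimes_{\M}\hm_{**}(DZ_n)$.

\begin{cor}\label{converge}
The motivic Adams spectral sequences of $Z_n$ and $E$ converge strongly to $\pi_{**}(Z_n)$ and $\pi_{**}(E)$. The function $\delta$ is bounded below on the bidegrees in which these groups are non-zero.
\end{cor}
\begin{proof}
For a finite cell spectrum over a field of characteristic zero, the $\hm$-nilpotent completion is the $(2,\eta)$-completion \cite[Theorem 1]{HKO}. This passes to retracts. Since $2$ and $\eta$ act nilpotently on $Z_n$ and $E$, both spectra are complete. By Proposition \ref{plane}, only finitely many filtrations occur on the $E_2$-page for each pair $(s,q)$, so the convergence is strong. The same proposition gives $\delta\geq-c-c/d$.
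\end{proof}

\section{The periodicity theorem}

We are now ready to construct self-maps. We begin by making precise the objects we are looking for.

\begin{dfn}\label{wcomplex}
A $w_n$-complex is a pair $(Z,w)$, where $Z$ is a finite motivic spectrum over $\R$ killed by a power of $2$, and
$$w:\Sigma^{N(2d+1),N(d+1)}Z\rightarrow Z$$
is a map, for some $N\geq1$, such that:
\begin{enumerate}
\item $\delta$ is bounded below on the bidegrees in which $\pi_{**}(Z)$ is non-zero;
\item $\rr(w)$ is a $v_n$-self-map of $\rr Z$.
\end{enumerate}
\end{dfn}

Note that composition with $w$ does not change the value of $\delta$.

Let $\A(m)\subset\A$ be the subalgebra generated by $Sq^1,\dots,Sq^{2^m}$, and let $\Lambda(Q_n)$ be the exterior algebra on the Milnor primitive $Q_n$. We need the following consequence of a theorem of Wilkerson \cite{W}; see \cite[Theorem 4.13]{HS}. For every $m\geq n$, some positive power of $v_n$ lies in the image of the restriction map
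$$\ext_{\A(m)}(\F,\F)\rightarrow\ext_{\Lambda(Q_n)}(\F,\F)=\F[v_n].$$

\begin{lem}\label{algebraic}
There are an integer $N\geq1$ and a class $y\in\ext_\Gamma^{Nd,N(d+1),N}(\hm_{**}E)$ such that:
\begin{enumerate}
\item $y$ commutes with every class of $\ext_\Gamma(\hm_{**}E)$ with $\delta\leq0$;
\item the image of $y$ in $\ext_{\A_*}(H_*(\rr E))$ restricts to $v_n^N\cdot1$ over $\Lambda(Q_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $m\geq n$, let $B\subset\A_*$ be the dual of $\A\otimes_{\A(m)}\F$. It is a commutative comodule algebra, and $\overline B\coloneqq B/\F$ is concentrated in degrees at least $2^{m+1}$. Hence $\Phi\overline B$ has an exhaustive increasing filtration whose quotients are sums of comodules $\Sigma^{2t,t}\M$, with $t\geq2^{m+1}$. Such a shift adds $t/d$ to $\delta$. By Proposition \ref{plane}, the group $\ext_\Gamma(\hm_{**}E\otimes_{\M}\Phi\overline B)$ vanishes unless
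$$\delta\geq\frac{2^{m+1}}{d}-c-\frac cd,$$
where $c$ does not depend on $m$. Fix $m$ such that the right-hand side exceeds $2$.

The connecting homomorphism of a long exact sequence of Ext groups lowers $\delta$ by $1+1/d<2$. Therefore the ring homomorphism
\begin{equation}\label{approx}
\ext_\Gamma(\hm_{**}E)\rightarrow\ext_\Gamma(\hm_{**}E\otimes_{\M}\Phi B)
\end{equation}
is an isomorphism in all degrees with $\delta\leq0$.

By change of rings, $\ext_{\A_*}(B)=\ext_{\A(m)}(\F,\F)$. Choose a class $z$ in this ring that restricts to $v_n^N$, for some $N\geq1$. Its image under the unit map
$$\ext_{\A_*}(B)\rightarrow\ext_\Gamma(\Phi B)\rightarrow\ext_\Gamma(\hm_{**}E\otimes_{\M}\Phi B)$$
has degree $(Nd,N(d+1),N)$, where $\delta=\chi=0$. Let $y$ be its preimage under (\ref{approx}).

The image of $z$ is central, because $\Phi B$ is central in $\hm_{**}E\otimes_{\M}\Phi B$ and the external product on Ext is symmetric. If $x$ has $\delta\leq0$, then so does $xy-yx$. This class is killed by (\ref{approx}), and hence it is zero. This proves (1).

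By Lemma \ref{compare}, $\theta$ is a retraction onto $\A_*$. So the realization of $y$ maps to $z\cdot1$ in $\ext_{\A_*}(H_*(\rr E)\otimes B)$. Under change of rings, this says that its restriction to $\A(m)$ is $z\cdot1$, and (2) follows.
\end{proof}

\begin{lem}\label{permanent}
Some positive power of $y$ is a permanent cycle in the motivic Adams spectral sequence of $E$.
\end{lem}
\begin{proof}
The spectral sequence is multiplicative, since $E$ is a ring spectrum \cite{DI1}. Suppose that a power $y'$ of $y$ survives to the $E_r$-page. Then $d_r(y')$ lies in a degree with
$$\delta=-1-\frac1d\qquad\text{and}\qquad\chi=r-1.$$
By Lemma \ref{algebraic}, a representative of $d_r(y')$ on the $E_2$-page commutes with $y'$. The Leibniz rule gives $d_r((y')^2)=0$. By induction, $y^{2^{r-2}}$ survives to the $E_r$-page for every $r\geq2$.

On the other hand, Proposition \ref{plane} shows that all degrees with these values of $\delta$ and $\chi$ are zero when $r-1>dc$. This bound is the same for all powers of $y$. So $y^{2^{r-2}}$ is a permanent cycle for any such $r\geq2$.
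\end{proof}

\begin{thm}\label{selfmap}
There is a self-map $w$ of $Z_n$ such that $(Z_n,w)$ is a $w_n$-complex.
\end{thm}
\begin{proof}
Replace $y$ by a power that is a permanent cycle, and change $N$ accordingly. By Corollary \ref{converge}, $y$ is represented by a class $w\in\pi_{N(2d+1),N(d+1)}(E)$ of Adams filtration at least $N$. The same corollary gives condition (1) of Definition \ref{wcomplex}.

Put $X\coloneqq\rr Z_n$ and $v\coloneqq\rr(w)$. By Lemma \ref{compare}, $v$ has degree $Nd$ and Adams filtration at least $N$, and it is represented by the realization of $y$. We check that it is a $v_n$-self-map.

Since $K(n)_*(X)$ and $H_*(X)$ have the same rank, $Q_n$ acts trivially on $H_*(X)$. So the Adams spectral sequence of $k(n)\wedge X$ has $E_2$-page $\F[v_n]\otimes H_*(X)$. It collapses, since a first non-zero differential would lower the rank over $\F[v_n]$. By Lemma \ref{algebraic}, $v$ acts on this page as multiplication by $v_n^N$. The Adams filtration is finite in each degree, so $v$ acts on $k(n)_*(X)$ with finite cokernel. After inverting $v_n$, we find that $K(n)_*(v)$ is surjective, and hence bijective.

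For $m<n$, we have $K(m)_*(X)=0$. For $m>n$, the Adams spectral sequence of $k(m)\wedge X$ has a vanishing line of slope $1/(2^{m+1}-2)$, which is less than $1/d$. As $v^j$ raises the degree by $jNd$ and the filtration by at least $jN$, every class of $k(m)_*(X)$ is killed by a power of $v$. Hence $K(m)_*(v)$ is nilpotent. Finally, $H_*(v)=0$, since $N\geq1$.
\end{proof}

To pass from this example to arbitrary finite spectra, we use the fact that multiplying a map by $\rho$ does not change the real realization of its cofiber.

\begin{thm}\label{thick}
Every finite spectrum of type at least $n$ is a retract of $\rr Z$, for some $w_n$-complex $(Z,w)$.
\end{thm}
\begin{proof}
Let $\mathcal T$ be the full subcategory of spectra equivalent to the real realization of a $w_n$-complex. It is closed under shifts. We claim that it is also closed under cofibers.

Let $(Z,w)$ and $(Z',w')$ be $w_n$-complexes, and let $g:\rr Z\rightarrow\rr Z'$ be a map. By (HS2), after replacing $w$ and $w'$ by powers, we may suppose that they have the same bidegree and that $g\circ\rr(w)=\rr(w')\circ g$. By the surjectivity in (\ref{bachmann}), $g$ is the realization of a map
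$$\tilde g:\Sigma^{-c,-c}Z\rightarrow Z'.$$
The difference $\tilde gw-w'\tilde g$ realizes to zero. By the injectivity in (\ref{bachmann}), it vanishes once $\tilde g$ is multiplied by a suitable power of $\rho$.

After this replacement, the cofiber $Z''$ of $\tilde g$ has a self-map $w''$ which forms a map of triangles with $w$ and $w'$. The spectrum $Z''$ is finite and killed by a power of $2$. It satisfies condition (1) of Definition \ref{wcomplex}, by the long exact sequence in homotopy. The long exact sequences in Morava K-theory show that $\rr(w'')$ is a $v_n$-self-map. As $\rr Z''$ is the cofiber of $g$, the claim follows.

The retracts of objects of $\mathcal T$ therefore form a thick subcategory. It contains a spectrum of type $n$ by Theorem \ref{selfmap}, and we conclude by (HS1).
\end{proof}

\section{Mahowald invariants of periodic families}

In this section, $Z$ is either $\un_2$ or the motivic spectrum underlying a $w_n$-complex. We write $X$ for $\sph_2$ in the first case, and for $\rr Z$ in the second. For the sphere, we only consider positive stems. The following definition is that of \cite{BI}, with coefficients allowed.

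\begin{dfn}
Let $\alpha\in\pi_s(X)$ be non-zero. Its weight $\wt_Z(\alpha)$ is the largest $q$ such that $\alpha$ is the realization of a class in $\pi_{s+q,q}(Z)$. For this value of $q$, the $\R$-motivic Mahowald invariant of $\alpha$ is the set:
$$\mah_Z(\alpha)\coloneqq\{x_{\C}:x\in\pi_{s+q,q}(Z),\ \rr(x)=\alpha\}\subseteq\pi_{s+q,q}((Z_{\C})^\wedge_2).$$
We drop the subscript when $Z=\un_2$.
\end{dfn}

\begin{rem}\label{nonzero}
Lifts of $\alpha$ exist by (\ref{bachmann}). Their weights are bounded above, by Proposition \ref{adamsbound} for the sphere and by the vanishing line for a $w_n$-complex.

Behrens and Shah \cite{BS} proved that base change identifies the homotopy groups of $\un_2/\rho$ with those of the $2$-complete sphere over $\C$. By a thick subcategory argument, the same holds with coefficients in any finite motivic spectrum. So the kernel of $x\mapsto x_{\C}$ consists of the multiples of $\rho$. A lift of maximal weight is not such a multiple, and hence $0\notin\mah_Z(\alpha)$.
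\end{rem}

A homotopy class is called periodic with respect to a self-map if no power of the self-map kills it.

\begin{thm}\label{redshift}
Let $(Z,w)$ be a $w_n$-complex, let $v=\rr(w)$, and let $\alpha\in\pi_s(\rr Z)$ be $v$-periodic. For all sufficiently large $i$ and all $l\geq0$, we have:
$$w^l\cdot\mah_Z(v^i\alpha)\subseteq\mah_Z(v^{i+l}\alpha).$$
In particular, every element of $\mah_Z(v^i\alpha)$ is $w$-periodic.
\end{thm}
\begin{proof}
Let $\delta_i$ be the value of $\delta$ on a lift of $v^i\alpha$ of maximal weight. If $x$ is such a lift, then $wx$ is a lift of $v^{i+1}\alpha$ with the same value of $\delta$. Hence $\delta_{i+1}\leq\delta_i$. The numbers $\delta_i$ lie in $\frac1d\Z$, and they are bounded below by the vanishing line. So they are constant for $i\geq i_0$, say.

Let $i\geq i_0$, and let $x$ be any lift of $v^i\alpha$ of maximal weight. Then $w^lx$ is a lift of $v^{i+l}\alpha$ with $\delta=\delta_i=\delta_{i+l}$. Thus it also has maximal weight, which proves the inclusion. The last claim follows from Remark \ref{nonzero}.
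\end{proof}

We now turn to the sphere.

\begin{dfn}
A $v_n$-periodic family is a sequence of classes of the form
$$\alpha_i=b\circ v^i\circ a\in\pi_{s_i}(\sph),\qquad i\geq0,$$
where $v$ is a $v_n$-self-map of positive degree of a finite spectrum $Y$ of type $n$, $a\in\pi_{s_0}(Y)$ with $s_0>0$, and $b:Y\rightarrow\sph$ is a map. These classes are $2$-power torsion, and we regard them as elements of $\pi_*(\sph_2)$.
\end{dfn}

\begin{thm}\label{growth}
Let $(\alpha_i)$ be a $v_n$-periodic family, and let $j:\sph\rightarrow Y'$ be a map to a finite spectrum of type at least $n$. There is a constant $C$ such that:
\begin{enumerate}
\item $\wt(\alpha_i)\geq\frac{d+1}{d}\,s_i-C$ whenever $\alpha_i\neq0$;
\item $\wt(\alpha_i)\leq\frac{d+1}{d}\,s_i+C$ whenever $j\alpha_i\neq0$.
\end{enumerate}
In particular, if $j\alpha_i\neq0$, the stem of $\mah(\alpha_i)$ differs from $\frac{2d+1}{d}\,s_i$ by at most $C$.
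\end{thm}
\begin{proof}
By Theorem \ref{thick}, there are a $w_n$-complex $(Z,w)$ and maps $\iota:Y\rightarrow\rr Z$ and $r:\rr Z\rightarrow Y$ with $r\iota=1$. By (HS2), after replacing $w$ by a power, we have $\iota v^m=\rr(w)\iota$ for some $m\geq1$.

Using (\ref{bachmann}), choose a lift $\tilde b:\Sigma^{-c,-c}Z\rightarrow\un$ of $br$, and lifts $x_h\in\pi_{**}(Z)$ of $\iota v^ha$ for $0\leq h<m$. If $i=lm+h$, then $\tilde b\,w^lx_h$ realizes to $\alpha_i$. The value of $\delta$ on this class does not depend on $l$. So it takes only finitely many values, which proves (1).

For (2), Theorem \ref{thick} allows us to suppose that $Y'=\rr Z'$ for a $w_n$-complex $(Z',w')$. Lift $j$ to a map $\tilde\jmath:\un\rightarrow\Sigma^{c',c'}Z'$. Since $Z'$ is killed by a power of $2$, this map extends over $\un_2$. The realization of the extension agrees with the composite $\rr(\un_2)\rightarrow\sph_2\rightarrow Y'$, as both extend $j$.

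Let $x\in\pi_{**}(\un_2)$ be a lift of $\alpha_i$. If $j\alpha_i\neq0$, then $\tilde\jmath x\neq0$. The vanishing line of $Z'$ now gives a lower bound for $\delta$ on $x$, independent of $i$ and $x$. This is (2). The last claim holds because the stem of $\mah(\alpha_i)$ is $s_i+\wt(\alpha_i)$.
\end{proof}

The hypothesis in (2) can be checked on a single member of the family.

\begin{lem}\label{detect}
Let $(\alpha_i)$ be a $v_n$-periodic family, and suppose that $\alpha_{i_0}$ is non-zero in $\pi_*(L_{K(n)}\sph)$. Then there are a map $j:\sph\rightarrow Y'$ to a finite spectrum of type $n$ and an integer $m\geq1$ such that $j\alpha_{i_0+lm}\neq0$ for all $l\geq0$.
\end{lem}
\begin{proof}
By \cite[Sections 7 and 8]{HoS}, $L_{K(n)}\sph$ is the limit of a tower of $K(n)$-localizations of generalized Moore spectra of type $n$, and each term has finite homotopy groups. So there is no $\lim^1$ term. We can therefore choose such a Moore spectrum $Y'$, with unit $j$, for which $j\alpha_{i_0}$ is $K(n)$-locally non-zero.

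By (HS2), there are a $v_n$-self-map $v'$ of $Y'$ and an integer $m\geq1$ such that $jbv^m=v'jb$. Then $j\alpha_{i_0+lm}=(v')^lj\alpha_{i_0}$. This class is non-zero, because $v'$ is a $K(n)$-local equivalence.
\end{proof}

\section{The five halves bound}

We finish with the $\R$-motivic form of the Bredon--L\"offler conjecture. The classes that attain the bound are of the same kind as the $w_1$-periodic classes of \cite{An,Q}; here we obtain them from Theorem \ref{selfmap}.

\begin{thm}\label{fivehalves}
Let $\alpha\in\pi_s(\sph_2)$ be non-zero, with $s>0$. Then the stem of $\mah(\alpha)$ satisfies:
$$s+\wt(\alpha)\leq\min\left\{3s,\frac{5s+3}{2}\right\}.$$
For infinitely many $s$, there is a class $\alpha$ with $s+\wt(\alpha)=(5s+3)/2$.
\end{thm}
\begin{proof}
By Proposition \ref{adamsbound}, we have $s+\wt(\alpha)\leq2s+\af(\alpha)$. Adams' vanishing theorem \cite{A} says that $\ext_{\A_*}^{f,t}(\F)=0$ for $0<t-f<2f-3$. Hence $\af(\alpha)\leq(s+3)/2$, which gives the bound $(5s+3)/2$. This is at most $3s$ when $s\geq3$. For $s=1$ and $s=2$, the only non-zero class has Adams filtration $s$, so the bound $3s$ holds there too.

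For the second claim, take $n=1$, so that $d=2$ and $Z_1=\un/2\wedge\un/\eta$. By \cite{DI2}, we have $\eta\nu=0$, and $\nu$ realizes to the classical Hopf map $\eta_{top}$. We also have $2\nu^2=0$ by graded commutativity, since $\nu$ has odd coweight and even weight. So $\nu^2$ extends over $\Sigma^{6,4}\un/2$, and $\nu$ extends over $\Sigma^{3,2}\un/\eta$. The smash product of these extensions is a map
$$b:\Sigma^{9,6}Z_1\rightarrow\un$$
whose composite with the inclusion $a$ of the bottom cell is $\nu^3$.

Let $w$ be the self-map of $Z_1$ from Theorem \ref{selfmap}, of bidegree $(5N,3N)$. The class $bw^ia$ has coweight $s_i=3+2Ni$ and weight
$$6+3Ni=\frac{3s_i+3}{2}.$$
The realizations $\alpha_i$ of these classes form a $v_1$-periodic family. Its first member $\alpha_0=\eta_{top}^3$ is the element of order $2$ in $\pi_3(L_{K(1)}\sph)\cong\Z/8$. By Lemma \ref{detect}, infinitely many $\alpha_i$ are non-zero. For each of them, $s_i+\wt(\alpha_i)\geq(5s_i+3)/2$, and the first part shows that this is an equality.
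\end{proof}

\end{document}
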